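# Long-range quantum magnetism of lattice fermions at the entropy limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Entropy limits the magnetic order that an isolated Fermi gas can develop. We determine this limit for strongly repulsive two-component fermions and show that it can be approached by shaping the lattice. In any geometry, the entropy per site and the staggered moment $m$ are bounded at strong coupling by $s/k_{\rm B}\le\min_\lambda[\ln(1+2\cosh\lambda)-2\lambda m]$. We construct periodic three-dimensional Hubbard lattices, with uniform repulsion and one atom per site on average, whose thermal states come arbitrarily close to this bound at all entropies. The order is long-ranged and involves almost every site. The supremum of the entropies that allow Néel order at strong coupling is therefore exactly $k_{\rm B}\ln3$ per site. The lattices have large unit cells and a flux $\pi$. All statements are proved analytically.

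---

A quantum gas loaded slowly into an optical lattice keeps its entropy, while its temperature adjusts to the new spectrum. Whether it becomes magnetic thus depends on how the lattice distributes that entropy. Greif *et al.* exploited this by combining strong and weak links, and observed antiferromagnetic correlations between neighboring sites in dimerized and anisotropic lattices [1]. Their experiment raises the question of how far such a local redistribution can go.

Later experiments extended the correlations across two-dimensional samples [2,3] and reached the Néel transition in three dimensions [4]. They require very low entropies. Numerically, the critical entropy per site is $0.34\,k_{\rm B}$ for the cubic Heisenberg antiferromagnet [5], and roughly $0.3$–$0.5\,k_{\rm B}$ for homogeneous cubic Hubbard lattices, with or without anisotropy [6–9]. Even mean-field theory gives only $k_{\rm B}\ln2$ at strong coupling [10]. Reservoirs relax the requirement [2,11–13], but the atoms that hold the excess entropy then take no part in the order.

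On the rigorous side, Mishra and Senthilkumar recently proved Néel order for the strongly coupled Hubbard model in the ground state, and at positive temperature in four or more dimensions [14]. Goto and Koma treated three-dimensional lattice fermions with flux and an added exchange term [15]. Neither work determines how much order is compatible with a given entropy.

Here we answer this question at strong coupling. We bound the order in every lattice, and then construct lattices that approach the bound. In these lattices the same atoms store the entropy and carry the long-range order.

We set $k_{\rm B}=1$ and consider the thermal state $e^{-\beta H}/Z$, $\beta=1/T$, of

$$
H=-\sum_{\langle xy\rangle,\sigma}t_{xy}\,(c^\dagger_{x\sigma}c_{y\sigma}+{\rm h.c.})+\sum_x\Big[\frac U2(n_x-1)^2+v_x(n_x-1)\Big] \tag{1}
$$

on $\mathcal N$ sites. The chemical potential is included in the offsets $v_x$. The entropy per site is $s$. With sublattice signs $\epsilon_x=\pm1$, the staggered moment $m\ge0$ is defined by

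$$
m^2=\frac1{\mathcal N^2}\Big\langle\Big(\sum_x\epsilon_x\mathbf S_x\Big)^2\Big\rangle . \tag{2}
$$

Long-range order means that $m$ stays positive as $\mathcal N\to\infty$.

At strong repulsion, each site can use at most three of its four states, because either the empty or the doubly occupied state costs at least $U/2$. For arbitrary tunnelings, offsets and filling, this leads to

$$
s\le s_*(m)+h(d)+o(1),\qquad s_*(m)=\inf_{\lambda\ge0}\big[\ln(1+2\cosh\lambda)-2\lambda m\big]. \tag{3}
$$

Here $o(1)$ vanishes with growing system size, $h$ is the binary entropy, and $d$ is the mean population of the costly state. It obeys $d\le2(W+T\ln4)/U$, where $W=\max_x\sum_y|t_{xy}|$. By strong coupling we mean $W,T\ll U$, so that $h(d)$ vanishes. The function $s_*$ decreases from $\ln3$ at $m=0$ to zero at $m=1/2$. We denote its inverse by $m_*(s)$.

To approach this bound, we place a cell on each point $X$ of a periodic $\ell\times\ell\times\ell$ lattice, with $\ell\equiv2$ (mod 4) and $\epsilon_X=(-1)^{X_1+X_2+X_3}$. A cell contains one *hub*, $R$ *anchor* sites and $N$ *storage* sites. Anchors and storage sites are linked only to their hub, with tunnelings $t_a$ and $t_s$. They have sublattice sign $-\epsilon_X$, and the hub has sign $\epsilon_X$.

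The hubs at $X$ and $X+e_\mu$ are linked with tunneling $t\,(-1)^{X_1+\dots+X_{\mu-1}}$. This puts a flux $\pi$ through each plaquette of hubs, a configuration proposed for laser-assisted tunneling in Ref. [16]. Only the storage sites have an offset, equal to $\epsilon_Xv$. In a fixed energy unit we choose

$$
\begin{gathered}
R=\lceil N^{1/4}\rceil,\qquad J=\ln N,\qquad J_a=N^{5/4},\\
t=\tfrac12\sqrt{UJ},\qquad t_a=\tfrac12\sqrt{UJ_a},\qquad t_s=\sqrt{3U},\qquad v=\tfrac U2-5 .
\end{gathered} \tag{4}
$$

The mean filling is exactly one, so $s$ is also the entropy per atom.

Our main result is the following. *For every $\eta>0$, one can fix $N$, and then any sufficiently large $U$, such that for all sufficiently large $\ell$ every thermal state of this lattice with $\eta\le s\le\ln3-\eta$ satisfies*

$$
m\ \ge\ m_*(s)-\eta . \tag{5}
$$

Every entropy in this window occurs, at a temperature inside a fixed positive interval that does not depend on $U$ or $\ell$. Since $W/U$ and $T/U$ vanish as $U\to\infty$, Eq. (3) applies to the same states. Equations (3) and (5) therefore give the exact optimum at strong coupling, and a single lattice follows it over the whole window. Representative values are:

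| $s$ | $0.34$ | $0.49$ | $\ln2$ | $1.00$ |
|---|---|---|---|---|
| $m_*(s)$ | $0.45$ | $0.41$ | $0.35$ | $0.18$ |

At the entropy where the cubic Heisenberg antiferromagnet loses its order, the moment is still $90\%$ of full polarization. At $s=\ln2$, the entropy of completely disordered spins, it is $70\%$. It vanishes only at $\ln3\approx1.10$, where $m_*\simeq\sqrt{(\ln3-s)/3}$.

The mechanism uses three energy scales:

- The anchor links bind the hub into a large spin, which prevents the storage atoms from screening it.
- The hub links order these large spins across the lattice.
- The storage links expose each storage site to an exchange field comparable to $T$.

The offset makes both spin states of a storage site degenerate with one charge state. This is a hole in even cells and a doublon in odd cells. Partially filled sites have long been used as entropy reservoirs [17]. Here they are also polarized along the Néel vector, with exactly the populations that saturate Eq. (3). Hubs and anchors form a vanishing fraction of the lattice.

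The construction has clear limits. The cell size and the ratios of the couplings grow as $\eta\to0$, and we give no experimentally practical values for them. The flux enters through reflection positivity [18,19], so we do not prove Eq. (5) for flux-free lattices. Equation (5) concerns equilibrium and says nothing about loading times. The bound (3) holds for any flux and geometry.

We have shown that local entropy redistribution can produce long-range order with the largest moment allowed at strong coupling, up to an entropy of $\ln3$ per atom. The optimum at a fixed small coordination number remains open, as does the extension to a net doping.

## Supplementary Materials

We write $\mathcal S$ for von Neumann entropies and put $z(\lambda)=1+2\cosh\lambda$ and $\mu(\lambda)=\sinh\lambda/z(\lambda)$.

From Sec. II on, $\beta$ lies in a fixed compact interval $I\subset(0,\infty)$. Constants $C$ depend only on $I$. The symbol $o(\cdot)$ refers to $N\to\infty$, with $U$ and $\ell$ sufficiently large for each $N$, and is uniform on $I$.

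### I. Entropy bound

The derivative $\mu'=(2+\cosh\lambda)/z^2$ is positive and decreasing for $\lambda\ge0$. The infimum in Eq. (3) is therefore attained at $\mu(\lambda)=m$ for $m<1/2$, and $s_*'(m)=-2\lambda$. Since $\lambda/\mu(\lambda)$ increases, $s_*$ is a concave, decreasing function of $m^2$. Moreover,

$$
\ln z(\lambda)-2\lambda u-s_*(u)\ge0,\quad\text{with equality only at }u=\mu(\lambda). \tag{S1}
$$

Call the doubly occupied state of site $x$ costly if $v_x\ge0$, and the empty state otherwise. In an arbitrary many-body state, we measure the set $\mathcal D$ of sites in their costly state and the total spins $j_\pm$ of the two sublattices. These measurements commute and do not lower the entropy. Their outcomes have Shannon entropy at most $\mathcal Nh(d)+2\ln(\mathcal N+1)$.

Put $j=j_++j_-$. For a given outcome, the number of multiplets is at most the number of occupation states with $S^z_\pm=j_\pm$. For every $\lambda\ge0$, this number is at most $z(\lambda)^{\mathcal N}e^{-2\lambda j}$. Each joint eigenspace thus has dimension at most $(\mathcal N+1)^2e^{\mathcal Ns_*(j/\mathcal N)}$.

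On this eigenspace the sublattice spins satisfy

$$
(\mathbf S_+-\mathbf S_-)^2=2\mathbf S_+^2+2\mathbf S_-^2-(\mathbf S_++\mathbf S_-)^2\le(j+1)^2 .
$$

Hence $\langle j^2\rangle^{1/2}\ge\mathcal Nm-1$. Concavity in $m^2$ now gives

$$
\mathcal S\le\mathcal N\big[s_*\big((m-1/\mathcal N)_+\big)+h(d)\big]+4\ln(\mathcal N+1). \tag{S2}
$$

For a thermal state, we compare the free energy with that of an occupation state minimizing the on-site terms. The tunneling term has zero expectation in that state, and its norm is at most $\mathcal NW$. Therefore $Ud/2\le W+T\ln4$, which completes the proof of Eq. (3).

### II. Thermodynamics of one cell

#### A. Strong-coupling limit

Apply $c_\uparrow\to c^\dagger_\downarrow$, $c_\downarrow\to-c^\dagger_\uparrow$ to an odd cell, with an additional minus sign on the hub. This preserves all spin operators and produces an even cell. It suffices to study the latter.

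Let $H_c$ be its Hamiltonian, and let $q=(n_{\rm hub}-1)^2$. We also use

$$
H_c^\delta=H_c-2\delta Uq,\qquad\delta=N^{-3/4}.
$$

The on-site energy of a storage site is $U\mathbb 1_{n=2}-5(n-1)$. At fixed $N$, both Hamiltonians have the form $UH_0+\sqrt U H_1+H_2$ with $H_0\ge0$. In the kernel of $H_0$, the hub and anchors are singly occupied and no storage site is doubly occupied. Its projector $P_0$ obeys $P_0H_1P_0=0$, because every hop changes the hub occupation.

By finite-dimensional perturbation theory, the thermal state and partition function converge as $U\to\infty$ to those of $P_0(H_2-H_1H_0^{-1}H_1)P_0$ on this kernel.

Let $\mathbf S$ be the hub spin, and $\mathbf A$ and $\mathbf L$ the total anchor and storage spins. Let $N_\sigma$ be the storage populations and $n_{\rm st}=N_\uparrow+N_\downarrow$. Define $C_\sigma=\sum_{i\in{\rm storage}}c_{i\sigma}(1-n_{i\bar\sigma})$. Three kinds of virtual process contribute for $H_c$:

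1. Hops between hub and anchor cost $U$ and give $H_{\rm core}=J_a(\mathbf S\cdot\mathbf A-R/4)$.
2. Hops onto an occupied storage site cost $3U/2$ and give $4\,\mathbf S\cdot\mathbf L-n_{\rm st}$.
3. Hops from a storage site onto the hub, or from the hub onto an empty storage site, cost $U/2$ and give $-6F(\mathbf S)$.

In the last item, with $\vec\sigma$ the Pauli matrices,

$$
F(\mathbf S)=\sum_{\sigma\sigma'}\Big[C^\dagger_\sigma\big(\tfrac12-\mathbf S\cdot\vec\sigma\big)_{\sigma\sigma'}C_{\sigma'}+C_{\sigma'}\big(\tfrac12+\mathbf S\cdot\vec\sigma\big)_{\sigma\sigma'}C^\dagger_\sigma\Big].
$$

Adding the offset term $-5(n_{\rm st}-N)$, we obtain

$$
H_{\rm eff}=H_{\rm core}+4\,\mathbf S\cdot\mathbf L-7N+6\,\Xi,\qquad\Xi=2N-n_{\rm st}-F(\mathbf S). \tag{S3}
$$

Since $\{C_\sigma,C_\sigma^\dagger\}=N-N_{\bar\sigma}$, we have $\|C_\sigma\|\le\sqrt N$ and $\|\Xi\|\le CN$. For $H_c^\delta$ the energy denominators change by relative amounts of order $\delta$, so that

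$$
\|H^\delta_{\rm eff}-H_{\rm eff}\|\le C\delta(J_aR+N)\le CN^{3/4}. \tag{S4}
$$

#### B. The core

The ground space of $H_{\rm core}$ is a single multiplet of spin $(R-1)/2$. Its energy is $E_c=-J_a(R+1)/2$, and the gap above it is $J_a/2$. Let $\Pi$ be its projector.

On this multiplet $\Pi\mathbf S\Pi=-(\mathbf S+\mathbf A)\Pi/(R+1)$. The coherent-state representation of a spin $j$ has upper symbol $(j+1)\mathbf e$ [20]. Here $j+1=(R+1)/2$. Thus $\Pi\mathbf S\Pi$ is an average of vectors $\mathbf e/2$, with $|\mathbf e|=1$, over a positive operator-valued measure.

Choosing $\mathbf e$ as quantization axis gives

$$
F(\mathbf e/2)=C^\dagger_\downarrow C_\downarrow+C_\uparrow C^\dagger_\uparrow\le2N-n_{\rm st}.
$$

Since $F$ is affine in $\mathbf S$, it follows that

$$
\Pi\,\Xi\,\Pi\ge0. \tag{S5}
$$

#### C. A trial state

We next show that the collective hopping in $\Xi$ costs almost no entropy. Fix the numbers of up, empty and down storage sites in the ratio

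$$
N_\uparrow:N_0:N_\downarrow=e^{-\beta}:1:e^{\beta},
$$

up to rounding. Let ${\rm tr}$ be the normalized trace on this sector and $\|\cdot\|_2$ its Hilbert–Schmidt norm. Because $C_\sigma^2=0$, the operators

$$
P=\frac{C^\dagger_\downarrow C_\downarrow}{N-N_\uparrow},\qquad Q=\frac{C_\uparrow C^\dagger_\uparrow}{N-N_\downarrow}
$$

are projectors. Only terms that leave the configuration unchanged contribute to the trace, which gives

$$
{\rm tr}\,PQ=\frac{N_\downarrow N_0}{(N-N_\uparrow)(N-N_\downarrow)}\ge\frac1C .
$$

The relations $\{C_\uparrow,C_\downarrow\}=0$ and $\{C_\downarrow,C_\uparrow^\dagger\}=L^+$ imply

$$
[C^\dagger_\downarrow C_\downarrow,C_\uparrow C^\dagger_\uparrow]=C_\uparrow C^\dagger_\downarrow L^+-L^-C_\downarrow C^\dagger_\uparrow .
$$

With ${\rm tr}\,L^-L^+=N_\downarrow$, the right side has norm $\|\cdot\|_2\le2N^{3/2}$. Hence $\|[P,Q]\|_2^2\le C/N$.

Consider the storage state proportional to $PQP$. It has

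$$
\langle P\rangle=1,\qquad\langle Q\rangle=1-\frac{\|[P,Q]\|_2^2}{2\,{\rm tr}\,PQ}\ge1-\frac CN .
$$

Its largest eigenvalue is at most $C$ divided by the dimension of the sector. By Stirling's formula, its entropy is at least $Ns_*(\mu(\beta))-C\ln N$.

We combine it with the core state in which $\langle\mathbf S\rangle=\frac{R-1}{2(R+1)}\,\mathbf e_z$. Then $\langle\Xi\rangle\le CN/R$ and $4\langle\mathbf S\cdot\mathbf L\rangle\le-2N\mu(\beta)+CN/R$. The variational principle yields

$$
\ln Z_{\rm eff}\ge-\beta(E_c-7N)+N\ln z(\beta)-CN^{3/4}. \tag{S6}
$$

#### D. States of nearly minimal free energy

Suppose that a cell state $\rho$, supported in the kernel of $H_0$, satisfies

$$
\beta\langle H_{\rm eff}\rangle_\rho-\mathcal S(\rho)+\ln Z_{\rm eff}\le CN^{3/4}\ln N. \tag{S7}
$$

Together with Eq. (S6), this gives $\langle H_{\rm core}\rangle_\rho\le E_c+CN$. The core gap then implies $\langle1-\Pi\rangle_\rho\le CN^{-1/4}$. By Eq. (S5) and the Cauchy–Schwarz inequality, $\langle\Xi\rangle_\rho\ge-CN^{7/8}$. Therefore

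$$
4\beta\langle\mathbf S\cdot\mathbf L\rangle_\rho-\mathcal S(\rho)+N\ln z(\beta)\le CN^{7/8}. \tag{S8}
$$

Put $u=(\langle\mathbf L^2\rangle_\rho^{1/2}-1)_+/N$. Addition of angular momenta gives the first inequality below. Subadditivity and Eq. (S2), applied to the storage sites with $d=0$ and equal signs, give the second:

$$
\langle\mathbf S\cdot\mathbf L\rangle_\rho\ge-\tfrac12Nu-1,\qquad\mathcal S(\rho)\le Ns_*(u)+CN^{1/4}.
$$

Inserting both into Eq. (S8) and using Eq. (S1) shows that $u=\mu(\beta)+o(1)$. It also shows that both inequalities are saturated up to $o(N)$. With $\mu=\mu(\beta)$, we conclude

$$
\begin{gathered}
\langle\mathbf L^2\rangle_\rho^{1/2}=N\mu+o(N),\qquad\langle\mathbf S\cdot\mathbf L\rangle_\rho=-\tfrac12N\mu+o(N),\\
\mathcal S(\rho)=Ns_*(\mu)+o(N).
\end{gathered} \tag{S9}
$$

### III. Coupled cells

We now take the thermal state of the full lattice, with $V=\ell^3$ cells and total entropy $\mathcal S_{\rm tot}$. Let $\rho$ be the average of its one-cell states, with odd cells transformed as in Sec. II A, and put $\bar q=\langle q\rangle_\rho$. Subadditivity for even fermionic states [21] and concavity give $\mathcal S_{\rm tot}\le V\mathcal S(\rho)$.

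The tunneling term $T_b$ on a hub link $b=XY$ has norm $2t$. It has no matrix elements between states in which both hubs are singly occupied. Hence $|\langle T_b\rangle|\le4t\langle q_X+q_Y\rangle^{1/2}$, and

$$
\frac1V\sum_b|\langle T_b\rangle|\le12\,t\sqrt{2\bar q}\le\delta U\bar q+\frac{18J}\delta . \tag{S10}
$$

A product of thermal cell states has $\langle T_b\rangle=0$, so $\ln Z\ge V\ln Z_c$. Let $\rho_c^\delta$ and $Z_c^\delta$ be the thermal state and partition function of $H_c^\delta$, and let $D$ denote relative entropy. Combining $\ln Z=\mathcal S_{\rm tot}-\beta\langle H\rangle$ with Eq. (S10), we find

$$
D(\rho\|\rho_c^\delta)+\beta\delta U\bar q+\Big[\mathcal S(\rho)-\frac{\mathcal S_{\rm tot}}V\Big]\le\ln\frac{Z_c^\delta}{Z_c}+\frac{18\beta J}\delta . \tag{S11}
$$

All three terms on the left are nonnegative. By Eq. (S4), the right side is at most $CN^{3/4}\ln N$ for large $U$.

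At fixed $N$, let $U\to\infty$ along any sequence, with arbitrary $\ell$ and $\beta\in I$ along the way. Relative entropy is lower semicontinuous. Every limit point of $\rho$ is therefore supported in the kernel of $H_0$ and, by Eq. (S4), satisfies Eq. (S7).

The cell state space is compact. Thus Eq. (S9) holds for $\rho$ itself once $U$ is large, uniformly in $\ell$ and $\beta$. The other two terms of Eq. (S11), together with Eq. (S10), give

$$
s=s_*(\mu(\beta))+o(1),\qquad\frac1V\sum_b|\langle T_b\rangle|\le CN^{3/4}\ln N. \tag{S12}
$$

### IV. Infrared bound for the hubs

The strategy of this section is that of Refs. [22,23], with the fermionic reflection positivity of Refs. [18,19,24]. Infrared bounds for fermion bilinears appear in other settings in Refs. [15,25]. We derive the form needed here.

#### A. Reflections

Cut the torus into two halves of $\ell/2$ layers, perpendicular to direction $k$, and denote mirror images by a bar. On the left half define the antilinear $*$-homomorphism

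$$
\theta(c_{x\sigma})=i\zeta_x\,c^\dagger_{\bar x\sigma}.
$$

For hubs we take $\zeta_X=\pm(-1)^{X_1+\dots+X_k}$. For the other sites of the cell we take $-\zeta_X$. Since $\ell/2$ is odd, the overall sign can be chosen so that $\zeta_X$ equals the sign of the cut link at $X$, on both faces of the cut.

The map $\theta$ reverses $n_x-1$ and $S^z_x$. It multiplies the tunneling on a link $xy$ by $-\zeta_x\zeta_y$. This factor is $-1$ exactly for hub links in directions larger than $k$, and these are exactly the links whose sign changes under the mirror. The offsets change sign under the mirror as well. Consequently

$$
H=H_L+\theta(H_L)-t\sum_\gamma i\,\gamma\,\theta(\gamma),
$$

where $\gamma$ runs over the operators $c_{X\sigma}$ and $c^\dagger_{X\sigma}$ of the left hubs adjacent to the cut.

We expand in the last term, using the imaginary-time ordering $\mathcal T$ on $[0,\beta]$. Write $\xi=(\gamma,\tau)$. For an even polynomial $G$ in time-dependent left operators, define

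$$
\Psi[G]_n(\xi_1,\dots,\xi_n)=\frac{t^{n/2}}{\sqrt{n!\,Z}}\,{\rm Tr}_L\Big(e^{-\beta H_L}\,\mathcal T\big[\gamma(\xi_1)\cdots\gamma(\xi_n)\,G\big]\Big),
$$

with time evolution generated by $H_L$. These functions are antisymmetric and vanish for odd $n$. By Hölder's inequality they are bounded by ${\rm const}\cdot t^{n/2}/\sqrt{n!}$. Hence $\Psi[G]$ is a vector in the fermionic Fock space over the variables $\xi$, in the domain of all powers of the number operator.

For even $n$, the factor $i^n$ cancels the sign $(-1)^{n(n-1)/2}$ that arises on separating left from right operators. The expansion therefore reads

$$
\langle\mathcal T\,G\,\theta(G')\rangle=\langle\Psi[G'],\Psi[G]\rangle . \tag{S13}
$$

In particular $\langle n_x\rangle+\langle n_{\bar x}\rangle=2$, which proves that the mean filling is one.

Let $a(\xi)$ be the annihilation operators of this Fock space. The definition of $\Psi$ also gives

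$$
\Psi[\gamma(\xi)\gamma(\xi')G]=t^{-1}a(\xi')a(\xi)\,\Psi[G]. \tag{S14}
$$

#### B. Gaussian domination

Put $\omega=U/2$. For $0<\tau<\beta$ define

$$
g_-(\tau)=\frac{e^{-\omega\tau}}{1+e^{-\beta\omega}},\qquad g_+(\tau)=g_-(\beta-\tau),\qquad f=g_--g_+ ,
$$

and extend these functions antiperiodically. Then $f$ is even, and $\kappa=\int_0^\beta f^2$ obeys $\omega\kappa\to1$ as $U\to\infty$.

Inside time-ordered products we use the hub operators

$$
K_X=\epsilon_X\sum_{\sigma=\pm1}\sigma\int_0^\beta\!\!\int_0^\beta f(\tau-\tau')\,c^\dagger_{X\sigma}(\tau)\,c_{X\sigma}(\tau')\,d\tau\,d\tau' .
$$

Because $f$ is even, $\theta(K_X)=K_{\bar X}$. For a real antisymmetric field $\phi$ on the hub links, let $\Phi(\phi)=\sum_{\langle XY\rangle}\phi_{XY}(K_X-K_Y)$. We claim that

$$
\mathcal Q(\phi):={\rm Re}\,\langle\mathcal T\,\Phi(\phi)^2\rangle-\frac{2\beta\kappa}{t^2}\sum_{\langle XY\rangle}\phi_{XY}^2\le0 . \tag{S15}
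$$

For a given cut, write $\Phi=(G_1+G_0)+\theta(G_2-G_0)$. Here $G_1$ and $\theta(G_2)$ collect the left and right links, and $G_0=\sum_{\rm cut}\phi_{X\bar X}K_X$.

By Eq. (S14), inserting $G_0$ acts on $\Psi$ as a pair annihilator $B$. Diagonalizing the kernel $f$ gives $B=\sum_jb_ja_ja_j'$, with distinct fermionic modes and real $b_j$. Therefore

$$
[B,B^\dagger]=\sum_jb_j^2\,(1-a_j^\dagger a_j-a_j'^\dagger a_j')\le\sum_jb_j^2=\frac{2\beta\kappa}{t^2}\sum_{\rm cut}\phi^2 .
$$

Put $w=\Psi[1]$, a unit vector, together with $u_i=\Psi[G_i]$ and $y=(B^\dagger-B)w$. Expanding with Eq. (S13) and completing the square yields

$$
\begin{aligned}
{\rm Re}\,\langle\mathcal T\Phi^2\rangle={}&\sum_{i=1,2}\Big({\rm Re}\,\langle w,\Psi[G_i^2]\rangle+\|u_i\|^2\Big)\\
&-\|u_1-u_2-y\|^2+\langle w,[B,B^\dagger]w\rangle .
\end{aligned}
$$

The $i$-th bracket equals $\frac12\langle\mathcal T(G_i+\theta G_i)^2\rangle$. Thus

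$$
\mathcal Q(\phi)\le\tfrac12\mathcal Q(\phi^{(1)})+\tfrac12\mathcal Q(\phi^{(2)}),
$$

where $\phi^{(i)}$ is the mirror-symmetric extension of one half of $\phi$, set to zero on the cut.

Among fields with $|\phi_{XY}|\le1$, choose a maximizer of $\mathcal Q$ with the fewest nonzero links. If it has a nonzero link, cut through that link. Both $\phi^{(i)}$ are then maximizers, and one of them has fewer nonzero links, a contradiction. The maximum is therefore $\mathcal Q(0)=0$, which proves Eq. (S15).

Now let $\phi$ be the gradient of a real eigenvector of the lattice Laplacian, with eigenvalue $E(p)=2\sum_k(1-\cos p_k)>0$. Equation (S15) bounds the diagonal element of $\Gamma_{XY}={\rm Re}\langle\mathcal TK_XK_Y\rangle$ in this eigenvector by $2\beta\kappa/(t^2E(p))$. In three dimensions, $V^{-1}\sum_{p\ne0}E(p)^{-1}$ is bounded uniformly in $\ell$. Taking the trace gives

$$
\frac1V\sum_X\Gamma_{XX}-\frac1{V^2}\sum_{X,Y}\Gamma_{XY}\le C\,\frac{\beta\kappa}{t^2}. \tag{S16}
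$$

#### C. Reduction to spin operators

Let $(A,B)=\beta^{-1}\int_0^\beta\langle A(\tau)B\rangle\,d\tau$ be the Duhamel product. We show that, uniformly in $X$, $Y$ and $\ell$,

$$
\Big|\Gamma_{XY}-4\kappa^2\beta^2\epsilon_X\epsilon_Y\,(S^z_X,S^z_Y)\Big|\le C\,\frac{\beta^2}{\omega^2}\Big(\frac W\omega+\frac1{\beta\omega}\Big). \tag{S17}
$$

Split each hub annihilator into $c^+_\sigma=c_\sigma(1-n_{\bar\sigma})$ and $c^-_\sigma=c_\sigma n_{\bar\sigma}$. Then

$$
[H,c^\pm_\sigma]=\pm\omega c^\pm_\sigma+r^\pm_\sigma,\qquad\|r^\pm_\sigma\|\le CW .
$$

Consider a time-ordered expectation containing $c^\pm_\sigma(\tau')$. Applying $\partial_{\tau'}\mp\omega$ produces an insertion of $r^\pm_\sigma$, plus contact terms with the other operators on the same hub. The antiperiodic Green function of $\partial\mp\omega$ is $g_\pm$, and $\int_0^\beta|g_\pm|\le1/\omega$.

By Hölder's inequality, every time-ordered expectation is bounded by the product of the operator norms. Since $\int_0^\beta|f|\le2/\omega$, the insertions of $r^\pm_\sigma$ in $K_X$ contribute at most $C\beta^2W/\omega^3$ to $\Gamma_{XY}$. Contact terms with the factor $K_Y$ occur only for $X=Y$, and contribute at most $C\beta/\omega^3$.

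The remaining contact term is the one with $c^\dagger_\sigma(\tau)$ inside $K_X$. To evaluate it we use

$$
\int_0^\beta fg_\pm=\mp\frac\kappa2,\qquad\{c^+_\sigma,c^\dagger_\sigma\}=1-n_{\bar\sigma},\qquad\{c^-_\sigma,c^\dagger_\sigma\}=n_{\bar\sigma}.
$$

It replaces $K_X$ by

$$
\epsilon_X\frac\kappa2\sum_\sigma\sigma\int_0^\beta\big(1-2n_{X\bar\sigma}(\tau)\big)\,d\tau=2\kappa\,\epsilon_X\int_0^\beta S^z_X(\tau)\,d\tau .
$$

Repeating the argument for $K_Y$, with the same error bounds, proves Eq. (S17).

At fixed $N$ we have $W/\omega\to0$ and $\kappa t^2\to J/2$ as $U\to\infty$. Define the staggered hub spin $\mathbf O=V^{-1}\sum_X\epsilon_X\mathbf S_X$. For vector operators, let the Duhamel product include a sum over components. Equations (S16) and (S17), spin-rotation symmetry and $(\mathbf O,\mathbf O)\le\langle\mathbf O^2\rangle$ give, for large $U$,

$$
\langle\mathbf O^2\rangle\ge\frac1V\sum_X(\mathbf S_X,\mathbf S_X)-\frac C{\ln N}. \tag{S18}
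$$

### V. Long-range order

#### A. Hubs

For Hermitian operators, the form $k(A,B)=\frac12\langle AB+BA\rangle-(A,B)$ is positive semidefinite. It satisfies

$$
k(A,A)\le\langle A^2\rangle,\qquad k(B,B)\le\frac\beta{12}\langle[B,[H,B]]\rangle .
$$

These facts follow in the energy eigenbasis from $1\le x\coth x\le1+x^2/3$ [23].

Let $\mathbf G_X$ be the total spin of cell $X$. Only the hub links fail to commute with it, and $[G^a_X,[H,G^a_X]]=-\frac14\sum_{b\ni X}T_b$. By Eq. (S12) and the Cauchy–Schwarz inequality for $k$, the cell averages of $(\mathbf S_X,\mathbf G_X)$ and $\langle\mathbf S_X\cdot\mathbf G_X\rangle$ differ by $o(N)$.

Since $\|\mathbf G_X-\mathbf L_X\|\le CR$, Eq. (S9) gives

$$
\frac1V\sum_X(\mathbf S_X,\mathbf G_X)=-\tfrac12N\mu+o(N),\qquad\frac1V\sum_X(\mathbf G_X,\mathbf G_X)\le N^2\mu^2+o(N^2).
$$

The Cauchy–Schwarz inequality for the Duhamel product now implies $V^{-1}\sum_X(\mathbf S_X,\mathbf S_X)\ge\frac14-o(1)$. With Eq. (S18),

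$$
\langle\mathbf O^2\rangle\ge\tfrac14-o(1). \tag{S19}
$$

#### B. Storage sites

Let $\mathbf u_\pm$ be the mean hub spins of the even and odd cells, so that $\mathbf O=(\mathbf u_+-\mathbf u_-)/2$. Their size is limited by $\langle\mathbf u_\pm^2\rangle\le\frac14+1/V$. Equation (S19) and the parallelogram identity therefore give

$$
\langle\mathbf u_\pm^2\rangle=\tfrac14+o(1),\qquad\langle(\mathbf u_++\mathbf u_-)^2\rangle=o(1). \tag{S20}
$$

For distinct cells $X$ and $Y$ of equal parity, let $\Pi_{XY}$ project their hubs onto the singly occupied triplet states. Then $1-\Pi_{XY}\le1-4\,\mathbf S_X\cdot\mathbf S_Y$. By Eq. (S20), the average of $\langle1-\Pi_{XY}\rangle$ over such pairs is $o(1)$.

Moreover, $\Pi_{XY}(\mathbf S_X-\mathbf S_Y)\Pi_{XY}=0$, and $\mathbf L_X$ commutes with the hub spins and with $\Pi_{XY}$. Hence

$$
|\langle\mathbf L_X\cdot(\mathbf S_X-\mathbf S_Y)\rangle|\le3N\,\langle1-\Pi_{XY}\rangle^{1/2}.
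$$

We average over $Y$ and $X$, and use Eq. (S20) to replace $\epsilon_X\mathbf u_{\epsilon_X}$ by $\mathbf O$. For $\mathbf M=V^{-1}\sum_X\epsilon_X\mathbf L_X$, Eq. (S9) then yields

$$
\langle\mathbf M\cdot\mathbf O\rangle=\frac1V\sum_X\langle\mathbf L_X\cdot\mathbf S_X\rangle+o(N)=-\tfrac12N\mu+o(N).
$$

Because $\langle\mathbf O^2\rangle\le\frac14+o(1)$, it follows that $\langle\mathbf M^2\rangle^{1/2}\ge N\mu-o(N)$. Hubs and anchors change the staggered spin per cell by at most $CR=o(N)$. Together with Eq. (S12), we have shown, uniformly for $\beta\in I$,

$$
m\ge\mu(\beta)-o(1),\qquad s=s_*(\mu(\beta))+o(1). \tag{S21}
$$

#### C. Choice of parameters

Given $0<\eta<\frac12\ln3$, choose $I=[\beta_1,\beta_2]$ with

$$
s_*(\mu(\beta_1))>\ln3-\eta/2,\qquad s_*(\mu(\beta_2))<\eta/2 .
$$

Take $N$ large, and then $U$ and $\ell$ large. The entropy of the lattice is continuous and decreasing in $\beta$. By Eq. (S21), it takes every value in $[\eta,\ln3-\eta]$, and does so only for $\beta\in I$. Since $m_*$ is uniformly continuous, Eq. (S21) gives $m\ge m_*(s)-\eta$ at all these temperatures. This proves Eq. (5).
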